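\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of log-log stability \\ for a body immersed in a Stokes fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dH}{d_{\mathcal H}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Ballerini proved that one measurement of velocity and force, taken on part of the wall of a container of Stokes fluid, determines an immersed body with a log-log modulus of continuity. We give a short proof of this theorem, based on a cutoff function and a Harnack inequality for the logarithmic size of a solution. The only facts about the Stokes system that we quote are classical estimates for the direct problem.
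\end{abstract}
{\bf Mathematics Subject Classification:} Primary 35R30. Secondary 35B60, 76D07. \\
{\bf Keywords:} inverse obstacle problem, Stokes system, propagation of smallness, stability.

\section{Introduction.}
Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a container filled with a viscous fluid, and let $D$ be a body at rest inside it. The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{stokes}
\left\{\begin{array}{rll}
\dive\sigma(u,p)&=0 &\text{in }\Omega\setminus\overline D,\\
\dive u&=0 &\text{in }\Omega\setminus\overline D,\\
u&=g &\text{on }\partial\Omega,\\
u&=0 &\text{on }\partial D,
\end{array}\right.
\end{equation}
where $\sigma(u,p)=\nabla u+\nabla u^T-p\,\mathbb I$, and $g$ is supported in an accessible part $\Gamma$ of $\partial\Omega$. The inverse problem is to find $D$ from $g$ and the force $\sigma(u,p)\nu$ on $\Gamma$, where $\nu$ is the outer normal.

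Uniqueness was proved in \cite{ACFKO}. Ballerini \cite{B} proved a log-log stability estimate in the Hausdorff distance, and extended it to the Navier--Stokes equations in \cite{B2}. His proof follows the method devised in \cite{ABRV} for conductors and adapted to elasticity in \cite{MR1,MR2}; see also \cite{MRV} for plates. Given two bodies $D_1,D_2$ with velocities $u_1,u_2$, one bounds the energy of $u_1$ in $D_2\setminus D_1$ from below by propagation of smallness, and from above by the divergence theorem. The region between the bodies may have cusps, so the upper bound is proved on regularized domains, and the outcome is a log-log-log estimate. A geometric lemma then shows that the common exterior of two close bodies is Lipschitz, and a second upper bound removes one logarithm. Wang's recent work on Signorini obstacles \cite{W} also has two stages. It uses sets of finite perimeter for the divergence theorem, and compares signed distance functions in the second stage.

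Our purpose is to prove the theorem of \cite{B} more simply. We keep the comparison of an upper and a lower bound, but we need no regularized domains, no integration over the boundary of the region between the bodies, no lemma on Lipschitz intersections and no preliminary stability estimate. There are three ingredients.
\begin{enumerate}
\item {\it A Harnack inequality.} We record the smallness of a biharmonic function near a point by one number, which changes by a bounded factor between nearby points. The same statement is applied to $u_1$ and to $u_1-u_2$. The geometry it requires comes from one identity for squared distances.
\item {\it Continuation from the Cauchy data.} We extend $u_1-u_2$ by zero across $\Gamma$ and subtract an orthogonal projection. The pressure does not have to be extended.
\item {\it A cutoff estimate.} If $|u_1-u_2|\le h$ at the points that can be reached from $\Gamma$ while staying at distance $h$ from both bodies, then $|u_1|\le Ch^{1/8}$ in $D_2$. This follows from one test function, whatever the relative position of the bodies.
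\end{enumerate}
These are used for a single value of $h$, which is chosen in terms of the distance between the bodies.

Several ideas are borrowed. Chains of balls, both of fixed radius and inside a cone, are used in \cite{ABRV,MR1,B}, and our set $R_h$ corresponds to the set $G^\rho$ of \cite{B} and to the core of \cite{W}. Three spheres inequalities in the supremum norm are classical (see \cite{KM} for harmonic functions), as is their derivation from analyticity. The reduction of a Cauchy problem to an interior one by extension and correction is taken from \cite{ARRV,B}. The test function is Caccioppoli's. What we add is the cutoff estimate, the elementary construction of the cone, and the arrangement of the proof in one stage.

Section 2 contains the hypotheses, the theorem and the classical facts that we quote. In Section 3 we state the three ingredients as propositions and deduce the theorem. The propositions are proved in Sections 4, 5 and 6.

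\section{The stability result.}
\subsection{Notations and definitions.}
We write $B_\rho(x)$ for the open ball with center $x$ and radius $\rho$, and $\dH$ for the Hausdorff distance. Functions may be vector valued. As in \cite{B}, a length $\rho_0$ is fixed, and Sobolev norms are computed in the variable $x/\rho_0$.

\begin{definition}
A bounded open set $E$ is \emph{of class $C^2$ with constants $\rho_0,M_0$} if each $P\in\partial E$ is the origin of orthonormal coordinates $(x',x_n)$ in which
\[
E\cap B_{\rho_0}(0)=\{x\in B_{\rho_0}(0):x_n>\varphi(x')\},
\]
where $\varphi$ is $C^2$ on $\{|x'|<\rho_0\}$, $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\sum_{j=0}^2\rho_0^j\|D^j\varphi\|_\infty\le M_0\rho_0$.
\end{definition}
The $C^{2,\alpha}$ domains of \cite{B} are of this class, with the same constants.

\subsection{A priori information.}\label{apriori}
(1) {\it The container.} $\Omega$ is a domain of class $C^2$ with constants $\rho_0,M_0$, its boundary is connected, and $|\Omega|\le M_1\rho_0^n$. The set $\Gamma$ is open in $\partial\Omega$ and contains $\partial\Omega\cap B_{\rho_0}(P_0)$ for some $P_0\in\Gamma$.

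\smallskip\noindent
(2) {\it The bodies.} For $i=1,2$, the nonempty open set $D_i\subset\Omega$ is of class $C^2$ with constants $\rho_0,M_0$, $\dist(D_i,\partial\Omega)\ge\rho_0$, and $\Omega_i=\Omega\setminus\overline{D_i}$ is connected.

\smallskip\noindent
(3) {\it The boundary data.} The field $g\in H^{1/2}(\partial\Omega)$ is not zero, has compact support in $\Gamma$, and satisfies
\[
\|g\|_{H^{1/2}(\Gamma)}\le F\|g\|_{L^2(\Gamma)}.
\]
In \cite[Section 2.2]{B} the $H^{1/2}$ norms of $g$ on $\Gamma$ and on $\partial\Omega$ are taken to be equivalent, with a constant depending on $M_0$. Accordingly, $\|g\|_{H^{1/2}(\Gamma)}$ means here the norm of $g$ in $H^{1/2}(\partial\Omega)$. Passing to an equivalent norm affects only the constants.

\subsection{The main result.}
\begin{theorem}[Stability]\label{main}
Assume (1)--(3), and let $(u_i,p_i)\in H^1(\Omega_i)\times L^2(\Omega_i)$ solve \eqref{stokes} with $D=D_i$, $i=1,2$. If $\epsilon>0$ and
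\begin{equation}\label{small}
\rho_0\|\sigma(u_1,p_1)\nu-\sigma(u_2,p_2)\nu\|_{H^{-1/2}(\Gamma)}\le\epsilon,
\end{equation}
then
\[
\dH(\partial D_1,\partial D_2)\le\rho_0\,\omega\Big(\frac{\epsilon}{\|g\|_{H^{1/2}(\Gamma)}}\Big),
\]
where $\omega:(0,\infty)\to(0,\infty)$ is increasing and
\[
\omega(t)\le C(\log|\log t|)^{-\beta}\qquad\text{for }0<t<1/e.
\]
The function $\omega$ and the constant $C$ depend only on $n,M_0,M_1,F$, and $\beta\in(0,1)$ depends only on $n$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{B}. There it is also assumed that the boundaries are $C^{2,\alpha}$, that $\partial D_i$ is connected and that $g\in H^{3/2}$, and $\beta$ may depend on all the a priori data.
\end{remark}

By scaling and linearity, we assume from now on that $\rho_0=1$ and $\|g\|_{H^{1/2}(\Gamma)}=1$. The letters $C,c$ denote positive constants that depend only on $n,M_0,M_1,F$ and may change from line to line.

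\subsection{Classical facts.}
There is $r_0\in(0,1/16]$, depending only on $n$ and $M_0$, such that each of the sets $E=\Omega,D_i,\Omega_i$ has interior and exterior tangent balls of radius $8r_0$ at every boundary point. Hence $(P,t)\mapsto P+t\nu(P)$, for $P\in\partial E$ and $|t|<5r_0$, parametrizes a tubular neighborhood of $\partial E$. Its Jacobian lies between two positive constants, and $\dist(P+t\nu(P),\partial E)=|t|$; see \cite[Section 14.6]{GT}. For $0<r\le r_0$ this has the following consequences.
\begin{itemize}
\item[(G1)] $\overline{D_i}$ is a union of closed balls of radius $2r$.
\item[(G2)] The set $\{x\in\Omega_i:\dist(x,\partial\Omega_i)\ge2r\}$ is connected. Indeed, $\Omega_i$ retracts onto it along the normals.
\item[(G3)] The area of $\partial\Omega_i$ is at most $C$, because its inner collar of width $r_0$ has volume at most $M_1$. Thus $|\{x:\dist(x,\partial D_i)<2r\}|\le Cr$. Also $\operatorname{diam}\Omega\le C$, because for $r=r_0$ the connected set in (G2) is covered by at most $C$ balls of radius $r_0$.
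\end{itemize}

Suppose that $v\in H^1$ is divergence free and that $\int\nabla v:\nabla\phi=0$ for all divergence free $\phi\in C_c^\infty$, as is the case for a Stokes velocity. Taking $\phi=\Delta\zeta-\nabla\dive\zeta$ with $\zeta\in C_c^\infty$, we see that $\Delta^2v=0$. Biharmonic functions are smooth and satisfy the interior estimate
\begin{equation}\label{interior}
|v(x)|+\rho|\nabla v(x)|\le C(n)\,\rho^{-n/2}\Big(\int_{B_\rho(x)}|v|^2\Big)^{1/2}.
\end{equation}

\begin{theorem}[Estimates for the direct problem]\label{direct}
Let $E\subset\mathbb R^n$, $n=2,3$, be a domain of class $C^2$ with constants $1,M_0$, with $|E|\le M_1$. Let $(u,p)\in H^1(E)\times L^2(E)$ satisfy $\Delta u=\nabla p$ and $\dive u=0$, and let $p_E$ be the mean of $p$. Then
\[
\|u\|_{H^1(E)}+\|p-p_E\|_{L^2(E)}\le C\|u\|_{H^{1/2}(\partial E)}.
\]
If moreover $u=0$ on $\partial E\cap B_1(P)$ for some $P\in\partial E$, then
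\[
|u|+|\nabla u|\le C\|u\|_{H^{1/2}(\partial E)}\qquad\text{in }E\cap B_{1/2}(P).
\]
Here $C$ depends only on $n,M_0,M_1$.
\end{theorem}
The first estimate is \cite[Theorem IV.1.1]{G}. The second follows from the first, the local $W^{2,q}$ estimates \cite[Theorems IV.4.1 and IV.5.1]{G} with $q=2$ and then $q=4$, and the Sobolev embeddings.

\section{Proof of Theorem \ref{main}.}
Extend $u_i$ by zero in $D_i$, and put $w=u_1-u_2\in H^1_0(\Omega)$. By Theorem \ref{direct}, $\|u_i\|_{H^1(\Omega)}\le C$.

We first fix a length $r\le r_0$. Let $\Sigma=\{x\in\Omega:\dist(x,\partial\Omega)=2r\}$. Integration along the normals to $\partial\Omega$ gives
\[
F^{-1}\le\|g\|_{L^2(\partial\Omega)}\le C\max_\Sigma|u_i|+C\sqrt r\,\|\nabla u_i\|_{L^2(\Omega)},
\]
with $C$ independent of $r$. We choose $r=r(n,M_0,M_1,F)$ so small that the last term is at most $1/(2F)$. Then
\begin{equation}\label{notsmall}
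\max_\Sigma|u_i|\ge c,\qquad i=1,2.
\end{equation}
Set
\begin{gather*}
\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>r\},\qquad X=\{x\in\Omega:\dist(x,\partial\Omega)\ge2r\},\\
x_0=P_0-2r\nu(P_0)\in\Sigma.
\end{gather*}
By Theorem \ref{direct} near $\partial D_i$, and by \eqref{interior} elsewhere, there is a constant $\Lambda=\Lambda(n,M_0,M_1,F)\ge1$ such that
\begin{equation}\label{lip}
|u_i|+|\nabla u_i|\le\Lambda/2\qquad\text{a.e. in }\Omega'.
\end{equation}
In particular, $u_i$ is Lipschitz with constant $\Lambda$ on every ball contained in $\Omega'$.

Let $(v,K)$ be either of the pairs
\[
(u_1,\overline{D_1}),\qquad(w,\overline{D_1}\cup\overline{D_2}).
\]
In both cases $v$ is biharmonic and $|v|\le\Lambda$ in $\Omega'\setminus K$. Define the $1$-Lipschitz function $\delta_v(x)=\min\{r,\dist(x,K)\}$. For $x\in X\setminus K$, the ball $B_{\delta_v(x)}(x)$ lies in $\Omega'\setminus K$, and we put
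\[
N_v(x)=\log\frac{4\Lambda}{\sup\{|v(y)|:|y-x|<\kappa\delta_v(x)\}}\in(1,\infty].
\]
Here $\kappa=\kappa(n)\le1/8$ is the constant of Lemma \ref{three} below. Thus $N_v(x)$ is large when $v$ is small near $x$.

\begin{proposition}[Propagation of smallness]\label{harnack}
Let $x,y\in X\setminus K$.
\begin{enumerate}
\item[(i)] If $x$ and $y$ lie in a connected subset of $X$ on which $\delta_v\ge t>0$, then
\[
N_v(x)\le\exp(Ct^{-n})\,N_v(y).
\]
\item[(ii)] If every point of $K$ is within distance $r$ of $D_1$, then
\[
N_v(x)\le C\big(\delta_v(x)\delta_v(y)\big)^{-b}N_v(y),
\]
where $b>1$ depends only on $n$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Continuation from Cauchy data]\label{cauchy}
If $\epsilon<1$, then $|\log\epsilon|\le CN_w(x_0)$.
\end{proposition}

\begin{proposition}[Cutoff estimate]\label{cutoff}
Let $0<h<r$, and let $R_h$ be the connected component of $\{x\in X:\delta_w(x)\ge h\}$ that contains $x_0$. If $|w|\le h$ on $R_h$, then $|u_1|\le Ch^{1/8}$ on $\overline{D_2}$.
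\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=\min\{r,\dH(\overline{D_1},\overline{D_2})\}$. We have
\begin{equation}\label{hausdorff}
\dH(\partial D_1,\partial D_2)\le Cd.
\end{equation}
If $d=r$, this follows from the bound on $\operatorname{diam}\Omega$. If $d<r$, take $P\in\partial D_1$ and $d<t<r$. The ball $\overline{B_t(P)}$ meets $\overline{D_2}$. It also contains $P+t\nu(P)$, which is at distance $t>d$ from $D_1$ and so lies outside $\overline{D_2}$. Hence it meets $\partial D_2$. Letting $t\to d$ and exchanging the indices, we obtain \eqref{hausdorff}.

It is therefore enough to prove that, for $d>0$ and $\epsilon<1/e$,
\begin{equation}\label{goal}
\log|\log\epsilon|\le Cd^{-b}.
\end{equation}
Indeed, the theorem then holds with $\beta=1/b$, with $\omega(t)=C\min\{1,(\log|\log t|)^{-\beta}\}$ for $t<1/e$ and $\omega(t)=C$ otherwise. (Multiplication by $2-e^{-t}$ makes $\omega$ strictly increasing.)

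\smallskip
{\bf Step 1.} {\it $u_1$ is not too small in $D_2$.} After exchanging the indices if necessary, there is $z\in\overline{D_2}$ with $\delta_{u_1}(z)=d$. By (G1), $z$ lies in a ball $\overline{B_{d/2}(\bar x)}\subset\overline{D_2}$. Then $d/2\le\delta_{u_1}(\bar x)\le3d/2$, so the ball that defines $N_{u_1}(\bar x)$ lies in $\overline{D_2}$. By \eqref{notsmall}, there is $y\in\Sigma$ with $N_{u_1}(y)\le C$, and $\delta_{u_1}(y)=r$. Proposition \ref{harnack}(ii) gives $N_{u_1}(\bar x)\le Cd^{-b}$. Hence
\begin{equation}\label{lower}
\max_{\overline{D_2}}|u_1|\ge\exp(-Cd^{-b}).
\end{equation}

{\bf Step 2.} {\it $w$ is not too small on $R_h$.} Put
\[
h=\exp(-Ad^{-b}).
\]
Since $d^{-b}\ge1$, we can fix $A=A(n,M_0,M_1,F)$ so large that $h<r$ and that the conclusion of Proposition \ref{cutoff} is incompatible with \eqref{lower}. So there is $x\in R_h$ with $|w(x)|>h$. At this point,
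\[
\delta_w(x)\ge h,\qquad N_w(x)\le\log(4\Lambda/h)\le C/h.
\]

{\bf Step 3.} {\it $\epsilon$ is not too small.} We claim that $N_w(x_0)\le Ch^{-b}N_w(x)$. If $d<r$, this is Proposition \ref{harnack}(ii). If $d=r$, then $h$ depends only on $n,M_0,M_1,F$, and the claim is Proposition \ref{harnack}(i) for the connected set $R_h$. By Proposition \ref{cauchy},
\[
|\log\epsilon|\le CN_w(x_0)\le Ch^{-b-1}=C\exp\big((b+1)Ad^{-b}\big).
\]
Taking logarithms gives \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{harnack}.}
\begin{lemma}[Three spheres inequality]\label{three}
There are $\kappa\in(0,1/8]$ and $\theta\in(0,1/2]$, depending only on $n$, such that every bounded biharmonic function $v$ in $B_\rho(x)$ satisfies
\[
\sup_{B_{2\kappa\rho}(x)}|v|\le2\Big(\sup_{B_{\kappa\rho}(x)}|v|\Big)^\theta\Big(\sup_{B_\rho(x)}|v|\Big)^{1-\theta}.
\]
\end{lemma}
\begin{proof}
We may assume that $x=0$, $\rho=1$ and $\sup_{B_1(0)}|v|=1$. Let $\xi$ be a unit vector, and let $B_s(y)\subset B_1(0)$. Derivatives of $v$ are biharmonic, so we may apply \eqref{interior} $k$ times on balls of radius $s/k$. Since $k^k\le e^kk!$, this gives
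\begin{equation}\label{taylor}
\frac{|\partial_\xi^kv(y)|}{k!}\le\Big(\frac Ls\Big)^k\sup_{B_s(y)}|v|,\qquad L=L(n)\ge1.
\end{equation}
Define $\kappa$ and $\theta$ by $\kappa=1/(8L)$ and $\kappa^\theta=1/2$, and let $\eta=\sup_{B_\kappa(0)}|v|$. By \eqref{taylor} with $s=1$ and with $s=\kappa$, the number $a_k=|\partial_\xi^kv(0)|/k!$ is at most $L^k$ and at most $\eta(L/\kappa)^k$. Therefore
\[
a_k\le L^{k(1-\theta)}\,\eta^\theta(L/\kappa)^{k\theta}=\eta^\theta(2L)^k.
\]
Let $|t|\le2\kappa=1/(4L)$. By \eqref{taylor} with $s=1/2$, the $k$th Taylor remainder of $v(t\xi)$ is at most $2^{-k}$. Hence $|v(t\xi)|\le\sum_{k\ge0}a_k|t|^k\le2\eta^\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harnack}]
Write $\delta=\delta_v$ and $N=N_v$. Call a pair $x,y\in X\setminus K$ a \emph{step} if
\[
|x-y|\le\tfrac\kappa2\min\{\delta(x),\delta(y)\}.
\]
For a step, $\delta(y)\le\frac32\delta(x)$, so $B_{\kappa\delta(y)}(y)\subset B_{2\kappa\delta(x)}(x)$. Lemma \ref{three} with $\rho=\delta(x)$ gives
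\[
N(y)\ge\log2+\theta\big(N(x)-\log4\big)\ge\theta N(x).
\]
The notion of step is symmetric. Thus $N$ changes by a factor of at most $\theta^{-m}$ along a chain of $m$ steps, and it remains to count steps.

\smallskip
{\it Proof of (i).} Take a maximal $(\kappa t/4)$-separated subset of the given connected set. It has at most $Ct^{-n}$ points, since $|\Omega|\le M_1$. The open balls of radius $\kappa t/4$ around these points cover the set, and the centers of two intersecting balls form a step. By connectedness, $x$ and $y$ are joined by at most $Ct^{-n}$ steps.

\smallskip
{\it Proof of (ii).} The set $Y=\{y\in\Omega_1:\dist(y,\partial\Omega_1)\ge2r\}\subset X$ is connected by (G2), and $\delta=r$ on $Y$ by the hypothesis on $K$. By (i), any two values of $N$ on $Y$ are within a factor $C$ of each other. Let $\mu=\kappa/38$. We shall join every $x\in X\setminus K$ to a point of $Y$ by at most
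\begin{equation}\label{count}
1+\frac{\log(1/\delta(x))}{\log(1+\mu)}
\end{equation}
steps. Applied to both of the given points, this proves (ii) with $b=\log(1/\theta)/\log(1+\mu)>1$.

If $x\notin Y$, then $x=P+t\nu$, where $P\in\partial D_1$, $0<t<2r$, and $\nu$ is the outer normal to $D_1$ at $P$. The points $x(s)=x+s\nu$, $0\le s\le2r$, lie in $X$, and $x(2r)\in Y$. By (G1), $K$ is a union of balls $\overline{B_{2r}(q)}$. For each of them, $|x-q|\ge2r$ and $|x(2r)-q|\ge3r$. With $\lambda=s/(2r)$ we get
\begin{align*}
|x(s)-q|^2&=(1-\lambda)|x-q|^2+\lambda|x(2r)-q|^2-4r^2\lambda(1-\lambda)\\
&\ge4r^2+\lambda r^2\ \ge\ (2r+s/9)^2.
\end{align*}
Hence $\delta(x(s))\ge s/9$. Also $\delta(x(s))\ge\delta(x)-s$. Adding $18$ times the first inequality to the second gives
\[
\delta(x(s))\ge\frac{s+\delta(x)}{19}.
\]
Let $s_j=\min\{2r,\,((1+\mu)^j-1)\delta(x)\}$. Then $0\le s_{j+1}-s_j\le\mu(s_j+\delta(x))$, so $x(s_j),x(s_{j+1})$ is a step. Finally $s_0=0$, and $s_j=2r$ as soon as $(1+\mu)^j\delta(x)\ge1$, because $2r+\delta(x)\le1$. This gives \eqref{count}.
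\end{proof}

\section{Proof of Proposition \ref{cauchy}.}
Let $\mathcal B=B_1(P_0)$. This ball meets neither body, and $\mathcal B\cap\partial\Omega\subset\Gamma$. Extend $w$ by zero outside $\Omega$. Since $w\in H_0^1(\Omega)$, the extension is in $H^1(\mathcal B)$ and is divergence free.

If $\phi\in C_c^\infty(\mathcal B)$ is divergence free, then $\int_{\mathcal B}\nabla w^T:\nabla\phi=0$. Green's formula therefore gives
\[
\int_{\mathcal B}\nabla w:\nabla\phi=\int_{\mathcal B\cap\Omega}\sigma(w,p_1-p_2):\nabla\phi
=\big\langle\sigma(u_1,p_1)\nu-\sigma(u_2,p_2)\nu,\phi\big\rangle_\Gamma .
\]
By \eqref{small} and the trace theorem, the right side has modulus at most $C\epsilon\|\nabla\phi\|_{L^2(\mathcal B)}$. The Riesz theorem, in the closure of these fields $\phi$ in $H_0^1(\mathcal B)$, provides a divergence free field $z$ such that
\[
\|z\|_{H^1(\mathcal B)}\le C\epsilon,\qquad\int_{\mathcal B}\nabla(w-z):\nabla\phi=0\quad\text{for all such }\phi.
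\]
Thus $v=w-z$ is biharmonic in all of $\mathcal B$. Since $\|v\|_{L^2(\mathcal B)}\le C$, \eqref{interior} gives $|v|\le C$ in $B_{1/2}(P_0)$.

Let $x_0'=P_0+2r\nu(P_0)$. The field $w$ is biharmonic in $B_{2r}(x_0)$ and vanishes in $B_{2r}(x_0')$. Hence $z=w-v$ is biharmonic in both balls, and by \eqref{interior},
\[
|z|\le C\epsilon\qquad\text{in }B_r(x_0)\cup B_r(x_0').
\]
In particular, $|v|\le C\epsilon$ in $B_r(x_0')$. Divide the segment from $x_0'$ to $x_0$ into $m=\lceil4/\kappa\rceil$ equal parts, each of length at most $\kappa r$. Applying Lemma \ref{three} with $\rho=r$ at the successive division points, we find that $|v|\le C\epsilon^\tau$ in $B_{\kappa r}(x_0)$, where $\tau=\theta^m$. The same bound then holds for $w=v+z$. As $\delta_w(x_0)=r$, this means that
\[
\tau|\log\epsilon|\le N_w(x_0)+C.
\]
Since $N_w(x_0)>1$, the proposition follows. \qed

\section{Proof of Proposition \ref{cutoff}.}
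Write $K=\overline{D_1}\cup\overline{D_2}$ and $R=R_h$, a compact set. The layer $\{x\in X:\dist(x,\partial\Omega)\le4r\}$ is connected, because $\partial\Omega$ is. It contains $x_0$, and $\delta_w=r$ on it, so it is contained in $R$. Define
\[
\chi=\min\{1,\dist(\cdot,R)/h\}\quad\text{in }X,\qquad\chi=0\quad\text{in }\Omega\setminus X.
\]
Since $\chi$ vanishes on the layer, it is Lipschitz, with $|\nabla\chi|\le1/h$. Moreover $\chi=1$ on $K$, and $\nabla\chi=0$ almost everywhere outside
\[
S=\{x\in X:0<\dist(x,R)<h\}.
\]
We claim that
\begin{equation}\label{shell}
|S|\le Ch,\qquad|u_1|\le Ch\quad\text{on }S.
\end{equation}

Let $x\in S$, and let $y$ be a point of $R$ nearest to $x$. As $x$ is not in the layer, $B_{2h}(x)\subset X$. We must have $\dist(y,K)=h$, for otherwise a small ball around $y$ would lie in $R$, and $y$ would not be nearest to $x$. Consequently $0<\dist(x,K)<2h$, and (G3) gives $|S|\le Ch$. Furthermore, $B_{2h}(x)$ contains a point of $K$, where $u_1$ or $u_2$ vanishes. By \eqref{lip}, one of $|u_1(y)|$, $|u_2(y)|$ is at most $Ch$. Since $|w(y)|\le h$, both are. A second use of \eqref{lip} gives $|u_1(x)|\le Ch$, and \eqref{shell} is proved.

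Let $f=\chi u_1$. By \eqref{shell}, $|u_1||\nabla\chi|\le C$. Together with \eqref{lip}, this shows that $f$ is Lipschitz and $|\nabla f|\le C$. Also, $f$ vanishes on $\overline{D_1}$ and near $\partial\Omega$. We may therefore test $\Delta u_1=\nabla p$ with $\chi^2u_1\in H_0^1(\Omega_1)$, where $p$ denotes $p_1$ minus its mean over $\Omega_1$. Using
\[
\nabla u_1:\nabla(\chi^2u_1)=|\nabla f|^2-|u_1|^2|\nabla\chi|^2,\qquad\dive(\chi^2u_1)=2\chi\,u_1\cdot\nabla\chi,
\]
and the bound $\|p\|_{L^2(\Omega_1)}\le C$ of Theorem \ref{direct}, we obtain
\[
\int_\Omega|\nabla f|^2=\int_S|u_1|^2|\nabla\chi|^2+2\int_Sp\,\chi\,u_1\cdot\nabla\chi\le C|S|+C|S|^{1/2}\le Ch^{1/2}.
\]
Since $|\nabla f|\le C$, also $\int_\Omega|\nabla f|^4\le Ch^{1/2}$. As $n<4$, the Sobolev inequality in $W_0^{1,4}(\Omega)$ \cite[Theorem 7.10]{GT} yields
\[
\sup_\Omega|f|\le C\|\nabla f\|_{L^4(\Omega)}\le Ch^{1/8}.
\]
On $\overline{D_2}$ we have $f=u_1$, which completes the proof. \qed

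\end{document}
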